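\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist{nolistsep, noitemsep}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\DeclareMathOperator{\Save}{Save}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\mad}{mad}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}[1]{\mathbb P\left[#1\right]}
\newcommand{\Expect}[1]{\mathbb E\left[#1\right]}

\title{A short proof of the density bound for critical graphs\\ with no large cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  For a list assignment $L$, a graph is \textit{$L$-critical} if it has no $L$-coloring and is minimal with this property. Kelly and Postle proved that, for some $\eps>0$ and all large $k$, an $L$-critical graph with lists of size $k-1$ and clique number at most $\omega\le k-\log^{10}k$ has average degree at least $(1+\eps)(k-1)-\eps\omega-1$. They deduced this from their main theorem, a local inequality involving the size $\omega(v)$ of a largest clique at each vertex $v$. We give a short proof of that theorem in a stronger form: if $k\geq 2$ and $G$ is $L$-critical with lists of size at most $k$, then
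  \[
    \sum_{v\in V(G)}\bigl(d(v)+1-|L(v)|+\log k\bigr)>10^{-6}\sum_{v\in V(G)}\bigl(d(v)+1-\omega(v)\bigr).
  \]
  The proof uses no discharging, and its only outside tools are Hall's Theorem, Markov's inequality and the Lov\'asz Local Lemma.
\end{abstract}

\section{Introduction}

A \textit{list assignment} $L$ gives each vertex $v$ of a graph a finite set $L(v)\subseteq\mathbb N$ of colors. An \textit{$L$-coloring} picks a color from each list so that the two ends of every edge get different colors. A graph is \textit{$L$-critical} if it has no $L$-coloring although each of its proper subgraphs has one. When every list is $\{1,\dots,k-1\}$, such a graph is called \textit{$k$-critical}. We write $\ad(G)$ for the average degree of $G$, $\omega(G)$ for its clique number, and $\chi_\ell(G)$ for its list-chromatic number. Logarithms are natural.

\subsection{The average degree of critical graphs}

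Every vertex of a $k$-critical graph has degree at least $k-1$. The problem of improving this bound on average goes back to Dirac~\cite{D57}. Kostochka and Yancey~\cite{KY14} showed that the right answer for large graphs is asymptotically $k-\frac{2}{k-1}$; see Bradshaw~\cite{B26} for recent progress on the list version. Much more is true when large cliques are excluded. For bounded clique number, Kostochka and Stiebitz~\cite{KS00} obtained $2k-o(k)$. Kelly and Postle obtained a gain linear in $k$ for clique number at most $(1/2-\alpha)k$ with $\alpha>0$ fixed~\cite{KP20}, and then covered nearly the whole range.

\begin{thm}[Kelly and Postle~\cite{KP23}]\label{avg thm}
  For some $\eps>0$ and all large $k$, every $L$-critical graph $G$ with lists of size $k-1$ and $\omega(G)\le\omega\le k-\log^{10}k$ satisfies
  \[
    \ad(G)>(1+\eps)(k-1)-\eps\omega-1.
  \]
\end{thm}

\subsection{Reed's Conjecture and maximum average degree}

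Reed~\cite{R98} proved that $\chi(G)\le\lceil(1-\eps)(\Delta(G)+1)+\eps\omega(G)\rceil$ for some $\eps>0$ and conjectured that $\eps=1/2$ works. King and Reed~\cite{KR16} found a short proof of his theorem, and a recent preprint of Murff and Arsiwalla~\cite{MA26} obtains $\eps=1/4$. These results concern ordinary coloring and maximum degree. Density bounds allow $\Delta(G)$ to be replaced by $\mad(G)$, the largest average degree of a subgraph of $G$.

\begin{thm}[Kelly and Postle~\cite{KP23}]\label{mad thm}
  For some $\eps>0$, every graph $G$ with $\omega(G)\le\mad(G)-\log^{10}\mad(G)$ satisfies
  \[
    \chi_\ell(G)\le\lceil(1-\eps)(\mad(G)+1)+\eps\omega(G)\rceil.
  \]
\end{thm}

\subsection{The local inequality}

Let $\omega(v)$ be the largest size of a clique of $G$ that contains $v$. Following~\cite{KP20,KP23}, put
\[
  \Gap_G(v)=d(v)+1-\omega(v)\qquad\text{and}\qquad\Save_L(v)=d(v)+1-|L(v)|.
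\]
Both theorems above come from the main theorem of~\cite{KP23}.

\begin{thm}[Kelly and Postle~{\cite[Theorem 1.4]{KP23}}]\label{local thm}
  For some $\eps>0$ and all large $k$, every $L$-critical graph $G$ in which each vertex has $|L(v)|=k-1$ and $\Gap_G(v)\ge\log^{10}k$ satisfies
  \[
    \sum_{v\in V(G)}\Save_L(v)>\eps\sum_{v\in V(G)}\Gap_G(v).
  \]
\end{thm}

The purpose of this paper is to give a simple proof of Theorem~\ref{local thm}. We prove the following stronger statement, in which list sizes may vary freely and $k$ need not be large or an integer.

\begin{thm}\label{main thm}
  Let $\eps_0=10^{-6}$ and $k\ge2$. If $G$ is $L$-critical and every list has size at most $k$, then
  \begin{equation}\label{main equation}
    \sum_{v\in V(G)}\bigl(\Save_L(v)+\log k\bigr)>\eps_0\sum_{v\in V(G)}\Gap_G(v).
  \end{equation}
\end{thm}

Theorem~\ref{main thm} gives Theorems~\ref{avg thm}--\ref{local thm} with $\eps=\eps_0/2$. It also implies the technical form~\cite[Theorem 2.1]{KP23}, which has $\log^{10}k$ in place of $\log k$ and a further error term proportional to $\sum_v(k-|L(v)|)$. The deductions are in Section~\ref{final section}.

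\section{Outline of the proof}

The proof in~\cite{KP23} sorts vertices into many types and applies discharging repeatedly, until every remaining vertex can be handled by a random partial coloring. That coloring is analyzed through correspondence coloring, equalizing coin flips, and a theorem adapted from~\cite{KP20} that rests on a version of Talagrand's inequality. None of these is needed here.

\subsection{Averaging in place of discharging}

We attach one number $w(v)$ to each vertex, measuring how much a random partial coloring can help it. A single vertex may have large $\Gap$ and small $w$. However, in a minimal subgraph violating~\eqref{main equation}, the sum of $\Gap$ over \emph{any} vertex set $D$ is at most a constant times the sum of $w+\Save$ over $D$ plus the number of edges leaving $D$. This follows from two double counts. As a consequence, every nonempty $D$ contains a vertex that can safely be colored last among $D$, and this yields an ordering for greedy coloring (Section~\ref{finding section}).

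For the random step, we expose one color at a time. The two tail bounds that we need then follow directly from Markov's inequality (Section~\ref{coloring section}).

\subsection{Relation to earlier arguments}

Several ingredients are borrowed. From Kelly and Postle~\cite{KP20,KP23} we take the three ways of helping a vertex: repeated colors, colors outside its list, and neighbors that are colored later. We also take from them the rule that larger lists win conflicts, and the plan of precoloring a set and paying for the edges that leave it. Lemma~\ref{hall lemma} is a special case of a lemma of Delcourt and Postle~\cite{DP17}, whose argument goes back to Erd\H os, Rubin and Taylor~\cite{ERT79}. Lemma~\ref{dense lemma} is a variant of~\cite[Theorem 4.1]{KP20}. We prove both in full.

Inequalities like~\eqref{minimality} are typical of the potential method~\cite{KY14,B26}. Postle and Wood~\cite[Section 13]{PW26} also combine the bound from~\cite{KP20} with a random partial coloring to count edges, in their work on graph minors. That sparse neighborhoods and differing lists produce spare colors is well known~\cite{MR02,AA20,HKNT22}, and sampling vertex--color pairs independently goes back at least to Johansson (see~\cite[Chapter 13]{MR02}). The contribution of this paper is the averaging argument, together with an elementary analysis of the random step.

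Throughout, $\bar e(X)$ denotes the number of unordered pairs of distinct non-adjacent vertices in a vertex set $X$.

\section{Coloring an ordered graph at random}\label{coloring section}

In this section $H$ is a graph with no isolated vertices, $L$ is a list assignment for $H$ with nonempty lists, and $\ell(v)=|L(v)|$.

\subsection{The weight of a vertex}

\begin{define}\label{weight definition}
  For $v\in V(H)$, let
  \begin{align*}
    Q(v)&=\bigl\{u\in N(v):|L(u)\cap L(v)|\ge\tfrac23\max\{\ell(u),\ell(v)\}\bigr\},\\
    R(v)&=\bigl\{u\in N(v)\setminus Q(v):\ell(u)\ge\ell(v)\bigr\}.
  \end{align*}
  The \textit{weight} of $v$ is $w(v)=|R(v)|+\bar e(Q(v))/d(v)$.
\end{define}

Three properties are immediate from the definition.
\begin{enumerate}[(P1)]
\item If $x\in R(v)$, then $|L(x)\setminus L(v)|\ge\ell(x)/3$.
\item If $x,y\in Q(v)$, then $\frac23\ell(v)\le\ell(x)\le\frac32\ell(v)$ and $|L(x)\cap L(y)|\ge\ell(v)/3$.
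\item If $u\in N(v)\setminus Q(v)$, then $u\in R(v)$ or $v\in R(u)$.
\end{enumerate}

Given an ordering of $V(H)$, let $N^+(v)$ be the set of neighbors of $v$ that come after $v$. The rest of this section proves the following.

\begin{thm}\label{coloring thm}
  Let $k\ge2$. Suppose that $V(H)$ is ordered so that every vertex $v$ satisfies
  \begin{enumerate}[(a)]
  \item $\frac34d(v)\le\ell(v)\le\min\{d(v),k\}$, and
  \item $w(v)+|N^+(v)|\ge50000\,(\Save_L(v)+\log k)$.
  \end{enumerate}
  Then $H$ is $L$-colorable.
\end{thm}

\subsection{The random coloring procedure}

Each vertex $u$ \textit{marks} each color of $L(u)$ with probability $p_u=1/(10\ell(u))$, all choices being independent. We give $u$ the color $c$ if $c$ is the smallest color that $u$ marks and no neighbor $z$ of $u$ with $\ell(z)\ge\ell(u)$ marks $c$. This is a proper partial coloring. Let $U$ be the set of vertices that mark nothing. The events $u\notin U$ are independent, and each has probability at most $1/10$.

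Call a color $c$ \textit{good} for $v$ if at least two neighbors of $v$ receive $c$, or if $c\notin L(v)$ and some neighbor of $v$ receives $c$. Let $T(v)$ be the number of good colors for $v$. It suffices to find an outcome in which every vertex $v$ satisfies
\begin{equation}\label{goal}
  T(v)+|N^+(v)\cap U|\ge\Save_L(v).
\end{equation}
Indeed, we can then color the uncolored vertices greedily in the given order. When $v$ is reached, at most $d(v)-|N^+(v)\cap U|$ of its neighbors are colored. They use at most $d(v)-|N^+(v)\cap U|-T(v)\le\ell(v)-1$ colors of $L(v)$, so a color is left for $v$.

\subsection{Two exponential moments}

Fix $v$, and abbreviate $Q(v)$, $R(v)$, $N^+(v)$ and $T(v)$ to $Q$, $R$, $N^+$ and $T$. Put
\[
  W=w(v)+|N^+|,\qquad Z=|R\cap U|+\frac{\bar e(Q\cap U)}{d(v)},\qquad Y=Z+|N^+\cap U|.
\]
Thus $Y$ is the part of $W$ that survives in $U$. We first show that this part is usually large.

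\begin{lemma}\label{survival lemma}
  $\Prob{Y\le W/2}\le k^{-9}$.
\end{lemma}
\begin{proof}
  For $u\in N(v)$, let $a_u$ be the total contribution to $W$ of the terms that involve $u$. That is, $a_u$ counts $1$ if $u\in N^+$, another $1$ if $u\in R$, and $1/d(v)$ for each non-adjacent pair in $Q$ containing $u$. Since $Q\cap R=\varnothing$, we have $0\le a_u\le2$. Also $\sum_ua_u\le2W$ and $W-Y\le\sum_{u\in N(v)\setminus U}a_u$. As $e^t-1\le2t$ for $t\in[0,1]$, independence gives
  \[
    \Expect{e^{(W-Y)/2}}\le\prod_{u\in N(v)}\left(1+\frac{e^{a_u/2}-1}{10}\right)\le\prod_{u\in N(v)}e^{a_u/10}\le e^{W/5}.
  \]
  By Markov's inequality, $\Prob{Y\le W/2}\le e^{W/5-W/4}=e^{-W/20}$, which is at most $k^{-9}$ by (b).
\end{proof}

Next we show that the number of good colors is usually at least a constant fraction of $Z$.

\begin{lemma}\label{good colors lemma}
  $\Prob{T\le Z/2700-9\log k}\le k^{-9}$.
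\end{lemma}
\begin{proof}
  Expose the marks one color at a time, in increasing order. Let $I_c$ be the indicator that $c$ is good for $v$; it is determined once the marks of $c$ have been exposed. Let $\pi_c$ be the conditional probability that $I_c=1$ given the marks of all smaller colors, and let $\Pi=\sum_c\pi_c$. Given those marks, $e^{\pi_c/2-I_c}$ has expectation
  \[
    e^{\pi_c/2}\bigl(1-(1-e^{-1})\pi_c\bigr)\le e^{\pi_c/2}(1-\pi_c/2)\le1.
  \]
  Applying this to each color in turn gives $\Expect{e^{\Pi/2-T}}\le1$. By Markov's inequality, $\Prob{T\le\Pi/2-9\log k}\le k^{-9}$. It remains to show that $\Pi\ge Z/1350$ in every outcome.

  A \textit{witness} for a color $c$ is a set $S$ of one of two kinds:
  \begin{itemize}
  \item $S=\{x\}$, where $x\in R$ and $c\in L(x)\setminus L(v)$, or
  \item $S=\{x,y\}$, where $x,y\in Q$ are distinct and non-adjacent and $c\in L(x)\cap L(y)$.
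  \end{itemize}
  Put $p_S=\prod_{x\in S}p_x$. Let $B(S)$ consist of $Q\cup R$ together with, for each $x\in S$, the neighbors $z$ of $x$ with $\ell(z)\ge\ell(x)$. By (P2) and (a), every $z\in Q\cup R$ has $\ell(z)\ge\frac23\ell(v)\ge d(v)/2$. Using (a) again,
  \[
    \sum_{z\in B(S)}p_z\le\frac15+\sum_{x\in S}\frac{d(x)}{10\ell(x)}\le\frac15+2\cdot\frac2{15}<\frac12.
  \]
  Let $A(S,c)$ be the event that the vertices of $B(S)$ marking $c$ are exactly those of $S$. This event depends only on the marks of $c$, and by the union bound it has probability at least $p_S/2$. For fixed $c$ these events are pairwise disjoint, because on $A(S,c)$ the set of vertices of $Q\cup R$ marking $c$ is $S$.

  If no vertex of $S$ marks a color smaller than $c$, then on $A(S,c)$ every vertex of $S$ receives $c$, and so $c$ is good. Hence $\pi_c\ge\frac12\sum p_S$, summed over the witnesses $S$ for $c$ that mark no smaller color. In every outcome, these include all the witnesses for $c$ contained in $U$.

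  Now sum over $c$. By (P1), each $x\in R\cap U$ contributes at least $\frac12\cdot\frac{\ell(x)}3\cdot\frac1{10\ell(x)}=\frac1{60}$ to $\Pi$. By (P2) and (a), each non-adjacent pair in $Q\cap U$ contributes at least
  \[
    \frac12\cdot\frac{\ell(v)}3\cdot\frac1{(15\ell(v))^2}=\frac1{1350\,\ell(v)}\ge\frac1{1350\,d(v)}.
  \]
  Therefore $\Pi\ge Z/1350$.
\end{proof}

\subsection{Applying the Local Lemma}

We use the Lov\'asz Local Lemma in its symmetric form (see~\cite[Chapter 5]{AS16}). Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but at most $t$ of the others. If $ep(t+1)\le1$, then with positive probability none of them occurs.

\begin{proof}[Proof of Theorem~\ref{coloring thm}]
  Fix $v$. By Lemmas~\ref{survival lemma} and~\ref{good colors lemma} and (b), with probability at least $1-2k^{-9}$ we have
  \[
    T(v)+|N^+(v)\cap U|\ge\frac{Y}{2700}-9\log k\ge\frac{W}{5400}-9\log k\ge\Save_L(v).
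  \]
  Whether~\eqref{goal} fails at $v$ is determined by the marks of the vertices within distance $2$ of $v$. This event is therefore mutually independent of the corresponding events for vertices at distance more than $4$ from $v$. By (a), $H$ has maximum degree at most $4k/3$, so at most $1+(4k/3)^4\le4k^4$ vertices lie within distance $4$ of $v$. Since $e\cdot2k^{-9}\cdot4k^4<1$ for $k\ge2$, in some outcome~\eqref{goal} holds at every vertex.
\end{proof}

\section{Finding an ordered subgraph}\label{finding section}

In this section $G$ is an $L$-critical graph and $s(v)=d_G(v)+1-|L(v)|$. Our goal is the following lemma.

\begin{lemma}\label{finding lemma}
  Let $k\ge2$. Suppose that every list has size at most $k$ and that~\eqref{main equation} fails. Then some induced subgraph $H$ of $G$ has a list assignment $L'$ and an ordering that satisfy the hypotheses of Theorem~\ref{coloring thm}, although $H$ is not $L'$-colorable.
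\end{lemma}

We use criticality in only one way. For nonempty $X\subseteq V(G)$, take an $L$-coloring of $G-X$, and delete from the list of each $v\in X$ the colors of its neighbors outside $X$. This leaves lists $L_X(v)\subseteq L(v)$ such that
\begin{equation}\label{precolor}
  G[X]\text{ is not $L_X$-colorable,}\quad\text{and}\quad|L_X(v)|\ge d_{G[X]}(v)+1-s(v)\text{ for all }v\in X.
\end{equation}
Taking $X=\{v\}$ shows that $s(v)\ge1$ for every $v$.

\subsection{Non-edges in critical graphs}

\begin{lemma}\label{hall lemma}
  Let $F$ be a graph on $n$ vertices, and let $M$ be a matching in its complement. If the vertices of $V(M)$ have lists of size at least $n/2$ and all other vertices have lists of size at least $n-|M|$, then $F$ can be colored from these lists.
\end{lemma}
\begin{proof}
  We use induction on $|M|$. If the two ends of an edge of $M$ have a color in common, give it to both, remove them, and delete that color from the other lists. Both $n/2$ and $n-|M|$ drop by one, so induction applies.

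  Otherwise we check Hall's condition for the lists. Let $S\subseteq V(F)$ be nonempty. If $S$ contains both ends of an edge of $M$, then their lists together contain at least $n$ colors. If not, then $|S|\le n-|M|$, and moreover $|S|\le|M|\le n/2$ when $S\subseteq V(M)$. So some vertex of $S$ has a list of size at least $|S|$. By Hall's Theorem, the vertices can be given distinct colors from their lists.
\end{proof}

It follows that a set that is far from a clique has many non-edges or a large total $\Save$.

\begin{lemma}\label{dense lemma}
  Every $Q\subseteq V(G)$ satisfies
  \[
    |Q|\bigl(|Q|-\omega(G[Q])\bigr)\le16\,\bar e(Q)+8\sum_{u\in Q}s(u).
  \]
\end{lemma}
\begin{proof}
  We may assume that $n=|Q|\ge1$. For $u\in Q$, let $b(u)$ be $s(u)$ plus the number of non-neighbors of $u$ in $Q\setminus\{u\}$. Let $\beta>0$ be the average of $b$ over $Q$. We must show that $n-\omega(G[Q])\le8\beta$. Put
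  \[
    Q_1=\{u\in Q:b(u)\le n/4\}\qquad\text{and}\qquad Q_2=\{u\in Q:b(u)\le2\beta\}.
  \]
  By Markov's inequality, $|Q_1|\ge n-4\beta$ and $|Q_2|\ge n/2$. Let $M$ be a maximal matching in the complement of $G[Q_1]$. Then $Q_1\setminus V(M)$ is a clique, so we are done if $|M|\le2\beta$.

  Suppose that $|M|>2\beta$, and let $X=V(M)\cup Q_2$. By~\eqref{precolor}, $|L_X(u)|\ge|X|-b(u)$ for all $u\in X$. If $u\in V(M)$, then $b(u)\le n/4\le|X|/2$. If $u\in Q_2$, then $b(u)\le|M|$. So $G[X]$ is $L_X$-colorable by Lemma~\ref{hall lemma}, contrary to~\eqref{precolor}.
\end{proof}

\subsection{Proof of Lemma~\ref{finding lemma}}

\noindent\textbf{The subgraph.}
Since~\eqref{main equation} fails, we can choose a minimal nonempty induced subgraph $H$ of $G$ with
\[
  \sum_{v\in V(H)}(s(v)+\log k)\le\eps_0\sum_{v\in V(H)}\Gap_H(v).
\]
From now on, degrees and neighborhoods are taken in $H$, while $s$ keeps its meaning. For nonempty $D\subseteq V(H)$, let $\partial(D)$ be the number of edges of $H$ with exactly one end in $D$. Deleting $D$ lowers $\Gap_H(v)$ by at most $|N(v)\cap D|$. So minimality gives
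\[
  \sum_{v\in V(H)\setminus D}(s(v)+\log k)\ge\eps_0\sum_{v\in V(H)\setminus D}\Gap_{H-D}(v)\ge\eps_0\Bigl(\sum_{v\in V(H)\setminus D}\Gap_H(v)-\partial(D)\Bigr),
\]
which also holds trivially for $D=V(H)$. Subtracting, we obtain
\begin{equation}\label{minimality}
  \sum_{v\in D}(s(v)+\log k)\le\eps_0\Bigl(\sum_{v\in D}\Gap_H(v)+\partial(D)\Bigr).
\end{equation}
With $D=\{v\}$, this gives $1\le s(v)\le2\eps_0d(v)\le d(v)/4$. In particular, $H$ has no isolated vertices.

By~\eqref{precolor}, after discarding surplus colors, there are lists $L'(v)\subseteq L(v)$ of size exactly $\ell(v)=d(v)+1-s(v)$ such that $H$ is not $L'$-colorable. Then $\Save_{L'}(v)=s(v)$ in $H$, and condition (a) of Theorem~\ref{coloring thm} holds. Define $Q(v)$, $R(v)$ and $w(v)$ with respect to $H$ and $L'$.

\medskip\noindent\textbf{Bounding $\Gap$ on average.}
For $v\in V(H)$, put $r(v)=d(v)-|Q(v)|$ and $h(v)=|Q(v)|-\omega(H[Q(v)])$. Adding $v$ to a clique in $Q(v)$ gives a clique, so $\Gap_H(v)\le r(v)+h(v)$. Also $d(v)h(v)\le|Q(v)|h(v)+r(v)d(v)$, since $h(v)\le d(v)$. As $H[Q(v)]=G[Q(v)]$, Lemma~\ref{dense lemma} yields
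\begin{equation}\label{gap bound}
  \Gap_H(v)\le2r(v)+\frac{16\,\bar e(Q(v))}{d(v)}+8\sum_{u\in Q(v)}\frac{s(u)}{d(v)}.
\end{equation}
We sum this over a nonempty set $D\subseteq V(H)$, using two double counts. First, by (P3), an edge $uv$ inside $D$ with $u\notin Q(v)$ contributes at least $1$ to $|R(u)|+|R(v)|$. Hence
\[
  \sum_{v\in D}r(v)\le2\sum_{v\in D}|R(v)|+\partial(D).
\]
Second, if $u\in Q(v)$, then $d(u)\le\frac43\ell(u)\le2\ell(v)\le2d(v)$ by (a) and (P2). Hence
\[
  \sum_{v\in D}\sum_{u\in Q(v)}\frac{s(u)}{d(v)}\le\sum_{v\in D}\sum_{u\in N(v)}\frac{2s(u)}{d(u)}\le2\sum_{u\in D}s(u)+\frac{\partial(D)}2,
\]
because each $u\in D$ appears at most $d(u)$ times, and each term with $u\notin D$ is at most $1/2$. Together with~\eqref{gap bound}, these give
\begin{equation}\label{average gap bound}
  \sum_{v\in D}\Gap_H(v)\le16\sum_{v\in D}\bigl(w(v)+s(v)\bigr)+6\,\partial(D).
\end{equation}

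\medskip\noindent\textbf{The ordering.}
Substituting~\eqref{average gap bound} into~\eqref{minimality}, we find that
\[
  (1-16\eps_0)\sum_{v\in D}(s(v)+\log k)\le16\eps_0\sum_{v\in D}\bigl(w(v)+|N(v)\setminus D|\bigr).
\]
Since $(1-16\eps_0)/(16\eps_0)>50000$, every nonempty $D\subseteq V(H)$ contains a vertex $v$ with
\[
  w(v)+|N(v)\setminus D|\ge50000\,(s(v)+\log k).
\]
Starting from $D=V(H)$, repeatedly choose such a vertex $v$, place it after all other vertices of $D$, and remove it from $D$. In the resulting ordering, $N^+(v)=N(v)\setminus D$ for the set $D$ from which $v$ was chosen. So condition (b) of Theorem~\ref{coloring thm} holds as well.\qed

\section{Completing the proofs}\label{final section}

\begin{proof}[Proof of Theorem~\ref{main thm}]
  If~\eqref{main equation} failed, then the graph given by Lemma~\ref{finding lemma} would contradict Theorem~\ref{coloring thm}.
\end{proof}

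Now let $\eps=\eps_0/2$. For $k\ge200$ we have $\log k\le\eps\log^{10}k$. So every $L$-critical graph $G$ with lists of size at most $k$ satisfies
\begin{equation}\label{weak form}
  \sum_{v\in V(G)}\bigl(\Save_L(v)+\eps\log^{10}k\bigr)>2\eps\sum_{v\in V(G)}\Gap_G(v).
\end{equation}
This implies~\cite[Theorem 2.1]{KP23}, which is the same inequality with the non-negative quantity $7\eps\sum_v(k-|L(v)|)$ subtracted from the right side.

\begin{proof}[Proof of Theorem~\ref{local thm}]
  Let $k\ge200$. By hypothesis, $\eps\log^{10}k\le\eps\Gap_G(v)$ for every $v$. Substituting this into~\eqref{weak form} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{avg thm}]
  Every vertex has degree at least $k-1$, so $\Gap_G(v)\ge k-\omega\ge\log^{10}k$. Theorem~\ref{local thm} gives $\ad(G)+2-k>\eps(k-\omega)$, which implies the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mad thm}]
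  Put $m=\mad(G)$, $\omega=\omega(G)$ and $q=\lceil(1-\eps)(m+1)+\eps\omega\rceil$, so that
  \[
    m+1-q\le\eps(m+1-\omega).
  \]
  Suppose that some subgraph $G'$ of $G$ is $L$-critical for lists of size $q$. Its average degree $a$ satisfies $q\le a\le m$. The displayed inequality then gives $1\le\eps m$, so $m\ge200$. Applying~\eqref{weak form} to $G'$ with $k=m$, we get
  \[
    a+1-q+\eps\log^{10}m>2\eps(a+1-\omega).
  \]
  Since $2\eps<1$, this remains true with $m$ in place of $a$. As $\log^{10}m\le m-\omega$, we conclude that $m+1-q>\eps(m+1-\omega)$, a contradiction. Hence $\chi_\ell(G)\le q$.
\end{proof}

\end{document}
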